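\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{thmA}{Main Result 1}
\newtheorem*{thmB}{Main Result 2}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Fm}{\mathfrak{F}}
\newcommand{\Ob}{\mathscr{O}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\HH}{\widetilde{\mathbb{H}}}
\newcommand{\Sch}{\widetilde{\mathbb{S}}}
\newcommand{\Fock}{\widetilde{\mathbb{T}}}
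\newcommand{\KG}{K^{\breve{G}}}
\newcommand{\es}{\emptyset}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tan}{Tan}

\title[Affine quantum Schur algebras via leading terms]
{A leading-term proof of the K-theoretic construction of affine quantum Schur algebras with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Luo, Xu and Yang that identifies the three-parameter affine quantum Schur algebra of type C with the equivariant K-group of a generalized exotic Steinberg variety. We regard K-classes as operators on Laurent polynomials and read off their leading coefficients from the Lefschetz fixed point formula. Two comparisons of leading coefficients then give the theorem. Kato's realization of the affine Hecke algebra is not assumed, and is recovered integrally on the way. In Appendix A, the same argument is applied to types B/C/F/G with two parameters.
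\end{abstract}

\maketitle

\tableofcontents

%-----------------------------------------------------
\section{Introduction}
%-----------------------------------------------------
\subsection{Background}
An affine Hecke algebra arises from geometry in two ways. Iwahori and Matsumoto \cite{IM65} obtained it from functions on a $p$-adic group. Kazhdan, Lusztig and Ginzburg obtained it from equivariant coherent sheaves on a Steinberg variety (see \cite{Lu85,KL87,CG97}). Partial flag varieties carry the second construction over to affine quantum Schur algebras. This was done in type A by Ginzburg and Vasserot \cite{GV93,Va98}, and in arbitrary type by Luo, Xu and Yang \cite{LXY24}. Douglass and R\"ohrle \cite{DR13} had computed the K-groups of a different family of parabolic Steinberg varieties by filtering them by orbits.

Unequal parameters call for a substitute for the adjoint representation. Kato \cite{Ka09} found one for type C with three parameters, and Antor \cite{An25} found one for the non-simply-laced types with two parameters. Building on Kato's theorem, Luo, Xu and Yang \cite{LXY26} realized the three-parameter affine quantum Schur algebras of type C as convolution algebras. Their proof computes convolutions directly, using transversality lemmas and charts adapted to Levi subgroups of semisimple rank one. It also uses the cellular fibration lemma, Steinberg's freeness theorem and a count of ranks over the center.

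For complete flag varieties there is another well-known way to study such algebras. One expands their elements as combinations of Weyl group elements with rational coefficients and looks at the longest terms. This method goes back to Kostant and Kumar \cite{KK90} and to Ginzburg, Kapranov and Vasserot \cite{GKV97}. Sauter \cite{Sa13} and Cri\c{s}an \cite{Cr26} used it, together with localization to torus fixed points, for Steinberg varieties attached to general representations. The closest of these works to ours is \cite{Cr26}, which describes the convolution algebra, with complex coefficients, as an intersection of two nil-Hecke algebras. Polynomial representations built from Demazure operators and Euler classes are also standard for quiver Schur algebras (see \cite{SW11,MS19}).

In this paper, we apply the method of leading terms to pairs of parabolic subgroups, over the integers. The result is a proof of the theorem of \cite{LXY26} that needs a single geometric computation and none of the tools from that paper listed above.

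\subsection{Main results}
\subsubsection{Type C with three parameters}
Let $G=\mathrm{Sp}_{2d}(\C)$, $\breve G=G\times(\C^\times)^3$ and $\A=\Z[q_0^{\pm1},q_1^{\pm1},q_2^{\pm1}]$. Let $\HH$ be the affine Hecke algebra of type C over $\A$. A finite set $\Lambda_\ff$ of Weyl group orbits of weights determines a right $\HH$-module $\Fock_\ff=\bigoplus x_I\HH$, the affine quantum Schur algebra $\Sch_\ff=\End_{\HH}(\Fock_\ff)$, and a generalized exotic Steinberg variety $\ZZ_\ff=\bigsqcup\ZZ_{IJ}$. Here $I$ and $J$ run over the parabolic types of the orbits. The definitions are recalled in Section~\ref{sec:pre}.

\begin{thmA}[Theorem~\ref{main}; cf. {\cite[Theorem 3.26]{LXY26}}]
For every $\Lambda_\ff$, convolution induces an isomorphism of $\A$-algebras $\KG(\ZZ_\ff)\simeq\Sch_\ff$.
\end{thmA}

The isomorphism is the same map as in \cite{LXY26}. To prove the theorem, we let a class on $\ZZ_{IJ}$ act as an operator from $W_J$-invariant to $W_I$-invariant Laurent polynomials. Proposition~\ref{symbols} shows that the operator determines the class. It also shows that the leading coefficients which occur are exactly the invariant multiples of an explicit ratio $\gamma^w_{IJ}$ of Euler classes. We then compare leading coefficients twice.
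\begin{itemize}
\item[(1)] The module $x_I\HH$ has the same leading coefficients as $\KG(\ZZ_{I\es})$, after division by a fixed polynomial. This identifies the two modules, and the case $I=\es$ is Kato's theorem.
\item[(2)] Composition with the Demazure operator of $W_J$ turns $\gamma^w_{IJ}$ into $\gamma^w_{I\es}$. Consequently every homomorphism $x_J\HH\to x_I\HH$ comes from $\ZZ_{IJ}$.
\end{itemize}
The order of these two steps is taken from \cite{LXY24,LXY26}. So is the idea in (2) of testing a class on its top stratum after passing to complete flags. Our contribution is to reduce both steps to one fixed point formula and two identities between products over roots (Lemma~\ref{gamma}).

Beyond basic facts on Weyl groups and parabolic subgroups, we quote only the Bernstein basis of $\HH$ and the general K-theory in Appendix~\ref{app:B}. No result of \cite{Ka09,LXY24,LXY26} is used. We do not revisit the application to $\mathrm{i}$quantum groups in \cite[\S4]{LXY26}.

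\subsubsection{Types B/C/F/G with two parameters}
The argument does not depend on the type. It therefore also gives the following theorem, which is stated with its proof omitted in \cite[Appendix A]{LXY26}.

\begin{thmB}[Theorem~\ref{main2}]
In Antor's setting, convolution identifies $\KG(\ZZ_\ff)$ with the two-parameter affine quantum Schur algebra.
\end{thmB}

\subsection{Organization}
Section~\ref{sec:pre} introduces the varieties, the operators and the Hecke algebra. Section~\ref{sec:con} proves Main Result 1. Appendix~\ref{app:A} treats two parameters, and Appendix~\ref{app:B} states the facts from equivariant K-theory that we quote.

%-----------------------------------------------------
\section{Preliminaries}\label{sec:pre}
%-----------------------------------------------------
This section sets up the exotic geometry, with the sign conventions of \cite{LXY26}. It then defines leading terms of operators and computes them for the Hecke algebra.

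\subsection{Parabolic subgroups and flag varieties}
Until Appendix~\ref{app:A}, let $G=\mathrm{Sp}_{2d}(\C)$, with maximal torus and Borel subgroup $T\subseteq B$, Weyl group $W$, weight lattice $Q=\bigoplus_{i=1}^d\Z\epsilon_i$ and root system $\Pi$. The roots of $B$ form $\Pi^+$. The simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ $(i<d)$ and $\alpha_d=2\epsilon_d$, and $s_i$ is the reflection in $\alpha_i$.

A subset $I\subseteq\{1,\dots,d\}$ determines parabolic subgroups $W_I\subseteq W$ and $P_I\supseteq B$, the longest element $w_I\in W_I$, and the set $\Pi_I^+$ of positive roots of $W_I$. Put
\[
\Fm_I=G/P_I,\qquad N_I=\Pi^+\setminus\Pi_I^+ .
\]
The set $N_I$ is $W_I$-stable. Let $\rho_I\in Q$ be the sum of the fundamental weights indexed by $I$.

A $W$-orbit in $Q$ enters the constructions of \cite{LXY26} only through the set of $i$ for which $s_i$ fixes its antidominant element. We therefore regard $\Lambda_\ff$ as a finite family of subsets $I$, with repetitions allowed.

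Let $\D_{IJ}$ be the set of longest representatives of the double cosets $W_I\backslash W/W_J$. For $w\in\D_{IJ}$ we have $\ell(ws_j)<\ell(w)$ for $j\in J$ and $\ell(s_iw)<\ell(w)$ for $i\in I$. Hence
\begin{equation}\label{longest}
w\Pi_J^+\cap\Pi^+=\es,\qquad \Pi_I^+\cap w\Pi^+=\es\qquad(w\in\D_{IJ}).
\end{equation}

For $w\in W$, the orbit $\Ob^w_{IJ}=G\cdot(P_I,wP_J)\subseteq\Fm_I\times\Fm_J$ depends only on $W_IwW_J$. The stabilizer $P^w_{IJ}=P_I\cap wP_Jw^{-1}$ is connected \cite[14.22]{Bo91}, and its Weyl group is $W^w_{IJ}=W_I\cap wW_Jw^{-1}$. By the Bruhat decomposition, $\D_{IJ}$ indexes the orbits, and
\begin{equation}\label{dim}
\dim\Ob^w_{IJ}=\dim\Fm_I+\ell(w)-\ell(w_J)\qquad(w\in\D_{IJ}).
\end{equation}

\subsection{The exotic representation}
For a subgroup $H\subseteq G$, write $\breve H=H\times(\C^\times)^3$. We identify the representation ring of $\breve T$ with $\R=\A[Q]$. Here $q_0,q_1,q_2$ are the tautological characters of $(\C^\times)^3$, and $e^\lambda$ is the class of the $T$-module of weight $-\lambda$. The Euler class of a $\breve T$-module $M$ is
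\[
\eu(M)=\sum_k(-1)^k[\wedge^kM^*]\in\R .
\]
It is multiplicative in exact sequences, and it is nonzero if zero is not a weight of $M$.

Kato's representation of $\breve G$ is $\V=V\oplus V\oplus\wedge^2V$, where $V=\C^{2d}$ and $(\C^\times)^3$ acts on the three summands by $q_0^{-1},q_1^{-1},q_2^{-1}$. For a root $\alpha$, let $\V_\alpha$ be the $T$-weight space of weight $\alpha$ if $\alpha$ is short, and of weight $\alpha/2$ if $\alpha$ is long. Then
\[
\zeta_\alpha:=\eu(\V_\alpha)=
\begin{cases}
1-q_2e^\alpha,&\alpha\text{ short},\\
(1-q_0e^{\alpha/2})(1-q_1e^{\alpha/2}),&\alpha\text{ long},
\end{cases}
\qquad\quad \eu(\mathfrak g_{-\alpha})=1-e^{-\alpha},
\]
where $\mathfrak g=\mathrm{Lie}(G)$. For $S\subseteq\Pi$ and $w\in W$, define
\[
\zeta(S)=\prod_{\alpha\in S}\zeta_\alpha,\qquad
\delta(S)=\prod_{\alpha\in S}(1-e^{-\alpha}),\qquad
\gamma^w_{IJ}=\frac{\zeta(N_I\setminus wN_J)}{\delta(wN_J\setminus N_I)} .
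\]
We abbreviate $\gamma^w=\gamma^w_{\es\es}$.

\begin{lem}\label{gamma}
The fraction $\gamma^w_{IJ}$ is nonzero and $W^w_{IJ}$-invariant. If $w\in\D_{IJ}$, then
\[
\gamma^w_{IJ}=\delta(w\Pi_J^+)\,\gamma^w_{I\es}
\qquad\text{and}\qquad
\gamma^w=\zeta(\Pi_I^+)\,\gamma^w_{I\es}.
\]
\end{lem}
\begin{proof}
Every factor is nonzero, and $W^w_{IJ}$ preserves both $N_I$ and $wN_J$. Now let $w\in\D_{IJ}$. Enlarging $wN_J$ to $w\Pi^+$ adds the roots in $w\Pi_J^+$, and by \eqref{longest} none of them lies in $N_I$. So the numerator is unchanged and the denominator is multiplied by $\delta(w\Pi_J^+)$. Similarly, enlarging $N_I$ to $\Pi^+$ adds the roots in $\Pi_I^+$, none of which lies in $w\Pi^+$. This leaves the denominator of $\gamma^w_{I\es}$ unchanged and multiplies its numerator by $\zeta(\Pi_I^+)$.
\end{proof}

\subsection{Generalized exotic Steinberg varieties}
The subspace $\V_I^+=\bigoplus_{\alpha\in N_I}\V_\alpha$ is $\breve P_I$-stable. Set
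\[
F_I=G\times^{P_I}\V_I^+\subseteq\Fm_I\times\V,\qquad
\ZZ_{IJ}=F_I\times_\V F_J,\qquad
F_\ff=\bigsqcup_{I\in\Lambda_\ff}F_I,\qquad
\ZZ_\ff=\bigsqcup_{I,J\in\Lambda_\ff}\ZZ_{IJ},
\]
and write $F=F_\es$ and $\ZZ=\ZZ_{\es\es}$. Each $F_I$ maps into the exotic nilpotent cone $G\cdot\V^+_\es$, so the fiber products may equally be taken over this cone, as in \cite{LXY26}.

The projection $F_I\times F_J\to F_I\times\Fm_J$ embeds $\ZZ_{IJ}$ as a closed subvariety. The part of $\ZZ_{IJ}$ lying over $\Ob^w_{IJ}$ is the vector bundle
\[
\TT^w_{IJ}=G\times^{P^w_{IJ}}(\V_I^+\cap w\V_J^+).
\]

\subsection{Operators and their symbols}
Let $\LL$ be the fraction field of $\R$. It is a Galois extension of $\LL^W$ with group $W$. Write $\R^I$ and $\LL^I$ for the $W_I$-invariants, and put
\[
\E_{IJ}=\Hom_{\LL^W}(\LL^J,\LL^I).
\]
Every element of $\LL$ has a denominator in $\R^W$. Hence an $\R^W$-linear map $\R^J\to\R^I$ extends uniquely to an element of $\E_{IJ}$. Elements of $\LL$ will also denote multiplication operators, and juxtaposition of operators means composition.

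By Galois theory, each $\xi\in\E_{IJ}$ has a unique expansion
\[
\xi=\sum_{y\in W/W_J}\xi_y\,y,\qquad \xi_y\in\LL .
\]
We view $y\mapsto\xi_y$ as a function on $W$. As $\xi$ takes values in $\LL^I$, uniqueness gives
\begin{equation}\label{equiv}
\xi_{uyv}=u(\xi_y)\qquad(u\in W_I,\ y\in W,\ v\in W_J).
\end{equation}
In particular, $\xi_w$ is $W^w_{IJ}$-invariant, and the support of $y\mapsto\xi_y$ is a union of double cosets.

Define $\deg\xi=\max\{\ell(y)\mid y\in W,\ \xi_y\ne0\}$, with $\deg0=-1$. The maximum can be attained only at elements of $\D_{IJ}$. So if $\deg\xi\le n$, the \emph{symbol}
\[
\sigma_n(\xi)=(\xi_w)_{w\in\D_{IJ},\ \ell(w)=n}
\]
vanishes if and only if $\deg\xi<n$. For an additive subgroup $M\subseteq\E_{IJ}$ and $n\ge0$, let
\[
\gr_nM=\{\sigma_n(\xi)\mid\xi\in M,\ \deg\xi\le n\}.
\]

\begin{lem}\label{compare}
Let $M\subseteq M'$ be subgroups of $\E_{IJ}$. If $\gr_nM'\subseteq\gr_nM$ for all $n$, then $M=M'$.
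\end{lem}
\begin{proof}
Given a nonzero element of $M'$, subtract an element of $M$ with the same degree and symbol. This lowers the degree, and induction applies.
\end{proof}

The \emph{Demazure operator} of $W_J$ is
\[
D_J=\sum_{v\in W_J}v\circ\delta(\Pi_J^+)^{-1}\in\E_{J\es}.
\]
It maps $\LL$ onto $\LL^J$, because the trace map does. For $\xi\in\E_{IJ}$, the coefficients of $\xi D_J\in\E_{I\es}$ are
\begin{equation}\label{compD}
(\xi D_J)_y=\xi_y\big/\delta(y\Pi_J^+)\qquad(y\in W).
\end{equation}
We write $D_i=D_{\{i\}}$ and $m_J=D_Je^{-\rho_J}$.

\subsection{Affine Hecke and Schur algebras}
Put $t_i=q_2$ for $i<d$ and $t_d=-q_0q_1$. The $\A$-algebra $\HH$ is generated by $\R$ and $T_1,\dots,T_d$, subject to the braid relations of $W$ and
\begin{equation}\label{relations}
(T_i+1)(T_i-t_i)=0,\qquad
T_if-s_i(f)T_i=\Big(t_i+\frac{\zeta_{\alpha_i}}{e^{\alpha_i}-1}\Big)(f-s_i(f))\quad(f\in\R).
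\end{equation}
The factor in large parentheses equals $\frac{1-q_2}{e^{\alpha_i}-1}$ for $i<d$ and $\frac{1+q_0q_1-(q_0+q_1)e^{\epsilon_d}}{e^{\alpha_d}-1}$ for $i=d$. So this is the presentation of \cite{Ka09,LXY26}.

Let $T_w$ and $t_w$ be the products of the $T_i$ and of the $t_i$ along a reduced expression of $w$. The elements $T_w$ $(w\in W)$ form a basis of $\HH$ as a left $\R$-module. This is the Bernstein basis; see \cite[\S3]{Lu89} and \cite[\S4.2]{Mc03}. Define
\[
x_I=\sum_{u\in W_I}(-1)^{\ell(u)}t_u^{-1}T_u,\qquad
\Fock_\ff=\bigoplus_{I\in\Lambda_\ff}x_I\HH,\qquad
\Sch_\ff=\End_{\HH}(\Fock_\ff).
\]

Inducing the character $T_i\mapsto t_i$ of the finite Hecke algebra gives an action of $\HH$ on $\R$. The subring $\R$ acts by multiplication, and by \eqref{relations} the generator $T_i$ acts as
\begin{equation}\label{DL}
T_i=t_i+\frac{\zeta_{\alpha_i}}{e^{\alpha_i}-1}(1-s_i)=t_i+\zeta_{\alpha_i}(D_i-1).
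\end{equation}
We obtain a homomorphism $\HH\to\E_{\es\es}$. Part (2) of the next lemma is Macdonald's formula for the antisymmetrizer (cf. \cite[\S5.5]{Mc03}), and we include its usual proof.

\begin{lem}\label{hecke}
\begin{itemize}
\item[(1)] We have $\deg(T_w-\gamma^ww)<\ell(w)$. Hence $\HH$ embeds in $\E_{\es\es}$.
\item[(2)] We have $x_I=\kappa_Im_I$, where $\kappa_I$ is $\zeta(\Pi_I^+)$ times a unit of $\R$.
\item[(3)] We have $m_Ix_I=\nu_Im_I$, where $\nu_I=\sum_{u\in W_I}t_u^{-1}$ is a nonzero element of $\A$.
\end{itemize}
\end{lem}
\begin{proof}
(1) Multiply the operators \eqref{DL} along a reduced expression of $w$. The only term of length at least $\ell(w)$ is $w$, and its coefficient is
\[
\prod_{\alpha\in\Pi^+\setminus w\Pi^+}\frac{\zeta_\alpha}{1-e^\alpha}.
\]
This is $\gamma^w$, since $w\Pi^+\setminus\Pi^+=-(\Pi^+\setminus w\Pi^+)$. It follows that the operators $T_w$ are linearly independent over $\R$.

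(2) Let $i\in I$. Pairing $u$ with $us_i$ shows that $x_I\in\HH\,(T_i-t_i)$. By \eqref{DL} and \eqref{relations}, we get
\begin{equation}\label{sign}
x_Is_i=-x_I,\qquad x_IT_i=-x_I .
\end{equation}
The operator $x_I$ is supported on $W_I$. So the first equation says that $x_I$ is a left $\LL$-multiple of $A_I=\sum_{u\in W_I}(-1)^{\ell(u)}u$. Comparing coefficients of $w_I$ by (1), we find
\[
x_I=t_{w_I}^{-1}\,\frac{\zeta(\Pi_I^+)}{\delta(-\Pi_I^+)}\,A_I .
\]
On the other hand, $\eta=e^{\rho_I}\delta(\Pi_I^+)$ satisfies $s_i(\eta)=-\eta$ for $i\in I$. Hence $m_I=\sum_{u\in W_I}u\circ\eta^{-1}=\eta^{-1}A_I$. Since $\eta/\delta(-\Pi_I^+)$ is a unit of $\R$, the claim follows.

(3) By (2) and \eqref{sign}, $m_IT_i=-m_I$ for $i\in I$, which gives the formula. Setting every $t_i$ equal to $1$ sends $\nu_I$ to $|W_I|$, so $\nu_I\neq0$.
\end{proof}

From now on we regard $\HH$ as a subalgebra of $\E_{\es\es}$.

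%-----------------------------------------------------
\section{Construction of affine quantum Schur algebras}\label{sec:con}
%-----------------------------------------------------
In this section, we determine the symbols of the operators that come from $\ZZ_{IJ}$ and deduce the main theorem. The labels (K1)--(K5) refer to Appendix~\ref{app:B}.

\subsection{A fixed point formula}
Let $o=(P_I,0)$ be the base point of $F_I$. By (K2), taking the fiber at $o$ identifies $\KG(F_I)$ with $\R^I$. A class $c\in\KG(\ZZ_{IJ})$ acts by convolution as an $\R^W$-linear map $\KG(F_J)\to\KG(F_I)$, so it defines an operator $\hat c\in\E_{IJ}$. By (K5), convolution of classes corresponds to composition of operators. Thus the groups
\[
\K_{IJ}=\{\hat c\mid c\in\KG(\ZZ_{IJ})\}\subseteq\E_{IJ}
\]
satisfy $\K_{IJ}\K_{JL}\subseteq\K_{IL}$.

Write $\bar c$ for the direct image of $c$ on $F_I\times\Fm_J$. For $y\in W$, let $p_y$ be the $\breve T$-fixed point $(o,yP_J)$ of this variety.

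\begin{lem}\label{fixed}
Let $c\in\KG(\ZZ_{IJ})$ and $y\in W$.
\begin{itemize}
\item[(1)] If $c$ comes from a closed $\breve G$-subvariety that does not contain $p_y$, then $\hat c_y=0$.
\item[(2)] Suppose that, on a $\breve G$-stable open neighborhood of $p_y$, the class $\bar c$ is the direct image of a class $c'$ on a smooth closed $\breve G$-subvariety $Y\ni p_y$. Then
\[
\hat c_y=c'|_{p_y}\cdot\frac{\eu(\Tan_oF_I)}{\eu(\Tan_{p_y}Y)} .
\]
\item[(3)] For $Y=\TT^y_{IJ}$, the fraction in {\rm(2)} equals $\gamma^y_{IJ}$.
\end{itemize}
\end{lem}
\begin{proof}
A class $f\in\KG(F_J)=\R^J$ is the pullback of a class on $\Fm_J$, which we also call $f$, and whose fiber at $yP_J$ is $y(f)$. Let $\mathrm{pr}_1,\mathrm{pr}_2$ be the projections of $F_I\times\Fm_J$. By the projection formula, $c*f=\mathrm{pr}_{1*}(\bar c\otimes\mathrm{pr}_2^*f)$. Taking the fiber at $o$ with (K4) gives
\[
\hat c(f)=\sum_{y\in W/W_J}\frac{\bar c|_{p_y}}{\eu(\Tan_{yP_J}\Fm_J)}\;y(f).
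\]
The fractions in this sum are therefore the coefficients $\hat c_y$. Part (1) follows at once. Part (2) follows from (K3), because the normal space to $Y$ at $p_y$ is $(\Tan_oF_I\oplus\Tan_{yP_J}\Fm_J)/\Tan_{p_y}Y$.

For (3), let $\mathfrak p=\mathrm{Lie}(P_I)$ and $\mathfrak p'=\mathrm{Lie}(P^y_{IJ})$. The two tangent spaces are $\mathfrak g/\mathfrak p\oplus\V_I^+$ and $\mathfrak g/\mathfrak p'\oplus(\V_I^+\cap y\V_J^+)$. So the fraction is
\[
\eu\big(\V_I^+/(\V_I^+\cap y\V_J^+)\big)\big/\eu(\mathfrak p/\mathfrak p').
\]
The first module is the sum of the $\V_\alpha$ with $\alpha\in N_I\setminus yN_J$. The second is the sum of the $\mathfrak g_{-\alpha}$ with $\alpha\in yN_J\setminus N_I$.
\end{proof}

\subsection{A geometric filtration and its symbols}
\begin{prop}\label{symbols}
The map $c\mapsto\hat c$ is injective on $\KG(\ZZ_{IJ})$, and for every $n\geq0$,
\[
\gr_n\K_{IJ}=\bigoplus_{w\in\D_{IJ},\ \ell(w)=n}\R^{W^w_{IJ}}\,\gamma^w_{IJ}.
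\]
\end{prop}
\begin{proof}
Let $\ZZ^{\le n}$ be the union of the $\TT^w_{IJ}$ with $w\in\D_{IJ}$ and $\ell(w)\le n$. The boundary of an orbit consists of orbits of smaller dimension. So by \eqref{dim}, $\ZZ^{\le n}$ is closed in $\ZZ_{IJ}$, and each $\TT^w_{IJ}$ with $\ell(w)=n$ is open in $\ZZ^{\le n}$. Now (K1) and (K2) give an exact sequence
\begin{equation}\label{exact}
\KG(\ZZ^{\le n-1})\longrightarrow\KG(\ZZ^{\le n})\xrightarrow{\ r\ }
\bigoplus_{w\in\D_{IJ},\ \ell(w)=n}\R^{W^w_{IJ}}\longrightarrow0,
\end{equation}
where $r$ restricts a class to each $\TT^w_{IJ}$ and takes its fiber at $p_w$.

Suppose that $c$ is the image of $c'\in\KG(\ZZ^{\le n})$, and write $r(c')=(g_w)$. If $\ell(y)>n$, then $p_y\notin\ZZ^{\le n}$. If $w\in\D_{IJ}$ has length $n$, then Lemma~\ref{fixed}(2) applies with $Y=\TT^w_{IJ}$ on the complement of $\ZZ^{\le n}\setminus\TT^w_{IJ}$. Therefore
\begin{equation}\label{lead}
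\deg\hat c\le n,\qquad\sigma_n(\hat c)=(g_w\gamma^w_{IJ}).
\end{equation}

Given $c\ne0$, take the least $n$ for which $c$ has such a preimage $c'$. Then $r(c')\ne0$ by \eqref{exact}, so $\deg\hat c=n$ by \eqref{lead}. This proves injectivity. It also shows that, for every $n$, the elements of $\K_{IJ}$ of degree at most $n$ are exactly those that come from $\KG(\ZZ^{\le n})$. The formula for $\gr_n\K_{IJ}$ now follows from \eqref{lead} and the surjectivity of $r$.
\end{proof}

\subsection{Realization of $\HH$ and $\Fock_\ff$}
We need two families of classes. The stratum $\TT^1_{I\es}=G\times^B\V_I^+$ is closed in $\ZZ_{I\es}$. Let $e_I^\lambda\in\KG(\ZZ_{I\es})$ be the direct image of the line bundle on this stratum whose fiber at $p_1$ is $e^\lambda$, and put $\mathbf e^\lambda=e^\lambda_\es$. Next, let $\widetilde T_i\in\KG(\ZZ)$ be the class of the structure sheaf of the closure $Y_i$ of $\TT^{s_i}_{\es\es}$.

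\begin{lem}\label{generators}
The operator of $e_I^\lambda$ is $D_Ie^\lambda$, and the operator of $\widetilde T_i$ is $\zeta_{\alpha_i}D_i$.
\end{lem}
\begin{proof}
By Lemma~\ref{fixed}, the operator of $e^\lambda_I$ is supported on $W_I$, and its coefficient at $1$ is $e^\lambda\gamma^1_{I\es}=e^\lambda/\delta(\Pi_I^+)$. The same holds for $D_Ie^\lambda$, so the two operators agree by \eqref{equiv}.

Since $\V_\es^+\cap s_i\V_\es^+=\V^+_{\{i\}}$ is stable under $P=P_{\{i\}}$, we have
\[
Y_i=G\times^P\big(P/B\times P/B\times\V^+_{\{i\}}\big).
\]
This variety is smooth, and it contains $p_y$ only for $y\in\{1,s_i\}$. Its tangent space there is isomorphic to $\mathfrak g/\mathrm{Lie}(B)\oplus\mathfrak g_{-y\alpha_i}\oplus\V^+_{\{i\}}$. Lemma~\ref{fixed} gives the coefficients $\zeta_{\alpha_i}/(1-e^{-y\alpha_i})$, which are those of $\zeta_{\alpha_i}D_i$.
\end{proof}

\begin{prop}\label{fock}
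We have $\K_{\es\es}=\HH$ and, more generally, $\K_{I\es}=m_I\HH$ for every $I$.
\end{prop}
\begin{proof}
Lemma~\ref{generators} and \eqref{DL} show that $\HH\subseteq\K_{\es\es}$ and $m_I\in\K_{I\es}$. Hence $m_I\HH\subseteq\K_{I\es}$.

Let $w\in\D_{I\es}$ and $f\in\R$. The element $w'=w_Iw$ is the shortest one in $W_Iw$, so
\[
\kappa_Im_IT_{w'}f=x_IT_{w'}f=\sum_{u\in W_I}(-1)^{\ell(u)}t_u^{-1}T_{uw'}f .
\]
By Lemma~\ref{hecke}(1), the right side equals $\pm t_{w_I}^{-1}w(f)\gamma^w\,w$ plus terms of length less than $\ell(w)$. By Lemmas~\ref{gamma} and \ref{hecke}(2), $\gamma^w/\kappa_I$ is $\gamma^w_{I\es}$ times a unit of $\R$. Letting $w$ and $f$ vary, we obtain
\[
\gr_n(m_I\HH)\supseteq\bigoplus_{w\in\D_{I\es},\ \ell(w)=n}\R\,\gamma^w_{I\es}=\gr_n\K_{I\es},
\]
where the equality is Proposition~\ref{symbols}. Now apply Lemma~\ref{compare}, and note that $m_\es=1$.
\end{proof}

Since classes are determined by their operators, the case $I=\es$ gives an algebra isomorphism
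\begin{equation}\label{theta}
\vartheta:\HH\xrightarrow{\ \simeq\ }\KG(\ZZ),\qquad
e^\lambda\mapsto\mathbf e^\lambda,\quad
T_i\mapsto\widetilde T_i+t_i-\vartheta(\zeta_{\alpha_i}).
\end{equation}
This is Kato's isomorphism \cite[Theorem 2.8]{Ka09}, over $\A$. For general $I$, left multiplication by $\kappa_I$ is a bijection $m_I\HH\to x_I\HH$ by Lemma~\ref{hecke}(2). So we get an isomorphism of right $\HH$-modules
\begin{equation}\label{phi}
\widetilde\phi:\Fock_\ff\xrightarrow{\ \simeq\ }\KG(F_\ff\times_\V F),\qquad x_I\mapsto e_I^{-\rho_I}.
\end{equation}
These are the maps of \cite[Theorem 3.9 and Proposition 3.24]{LXY26}.

\subsection{Realization of $\Sch_\ff$}
\begin{lem}\label{descent}
If $\xi\in\E_{IJ}$ and $\xi D_J\in\K_{I\es}$, then $\xi\in\K_{IJ}$.
\end{lem}
\begin{proof}
The group $M'=\{\xi\in\E_{IJ}\mid\xi D_J\in\K_{I\es}\}$ contains $\K_{IJ}$, because $D_J\in\K_{J\es}$ by Lemma~\ref{generators}. Let $\xi\in M'$ have degree at most $n$, and let $w\in\D_{IJ}\subseteq\D_{I\es}$ have length $n$. By \eqref{compD}, $\deg(\xi D_J)\le n$. Proposition~\ref{symbols} for the pair $(I,\es)$ and Lemma~\ref{gamma} then give
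\[
\xi_w=\delta(w\Pi_J^+)\,(\xi D_J)_w\in\R\,\delta(w\Pi_J^+)\,\gamma^w_{I\es}=\R\,\gamma^w_{IJ}.
\]
Both $\xi_w$ and $\gamma^w_{IJ}$ are $W^w_{IJ}$-invariant, so their quotient lies in $\R^{W^w_{IJ}}$. By Proposition~\ref{symbols} for the pair $(I,J)$, this means that $\gr_nM'\subseteq\gr_n\K_{IJ}$. Lemma~\ref{compare} gives $M'=\K_{IJ}$.
\end{proof}

Left convolution on $\KG(F_\ff\times_\V F)$ commutes with right convolution by $\KG(\ZZ)$. Through \eqref{theta} and \eqref{phi}, it defines a homomorphism of $\A$-algebras
\[
\widetilde\psi:\KG(\ZZ_\ff)\longrightarrow\End_{\HH}(\Fock_\ff)=\Sch_\ff .
\]

\begin{thm}\label{main}
The map $\widetilde\psi$ is bijective. It sends $\KG(\ZZ_{IJ})$ onto $\Hom_{\HH}(x_J\HH,x_I\HH)$ for all $I,J\in\Lambda_\ff$.
\end{thm}
\begin{proof}
By Propositions~\ref{symbols} and \ref{fock}, we must show that composition of operators defines a bijection
\[
\K_{IJ}\longrightarrow\Hom_{\HH}(m_J\HH,\K_{I\es}),\qquad\xi\mapsto\xi\circ(-).
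\]
This map is injective, because $m_J(\LL)=\LL^J$.

Let $\theta:m_J\HH\to\K_{I\es}$ be $\HH$-linear, and put $a=\theta(m_J)$. Applying $\theta$ to the identity in Lemma~\ref{hecke}(3) gives $ax_J=\nu_Ja$. Since $x_J=\kappa_Jm_J$, it follows that
\[
a=\xi m_J,\qquad\text{where}\quad\xi=\nu_J^{-1}\,a\,\kappa_J\big|_{\LL^J}\in\E_{IJ}.
\]
Now $\xi D_J=ae^{\rho_J}$ lies in $\K_{I\es}$, so $\xi\in\K_{IJ}$ by Lemma~\ref{descent}. Finally, $\theta(m_Jh)=ah=\xi m_Jh$ for all $h\in\HH$. This proves surjectivity.
\end{proof}

\appendix
%-----------------------------------------------------
\section{Affine types B/C/F/G with two parameters}\label{app:A}
%-----------------------------------------------------
Here $G$ is a simply connected simple group over an algebraically closed field $\mathbf k$. We assume that $G$ has type B, C or $\mathrm F_4$ and $\operatorname{char}\mathbf k=2$, or that $G$ has type $\mathrm G_2$ and $\operatorname{char}\mathbf k=3$. Then $\mathfrak g$ has a $G$-submodule $\mathfrak g_s$ whose nonzero weights are the short roots (see \cite{An25}).

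Put $\breve G=G\times(\mathbf k^\times)^2$ and $\A=\Z[q_1^{\pm1},q_2^{\pm1}]$. Antor's representation is $\V=\mathfrak g_s\oplus\mathfrak g/\mathfrak g_s$, where $(\mathbf k^\times)^2$ acts on the two summands by $q_1^{-1}$ and $q_2^{-1}$. Let $\V_\alpha$ be its $T$-weight space of weight $\alpha$. Write $q_\alpha=q_1$ for short roots and $q_\alpha=q_2$ for long roots, and set
\[
\zeta_\alpha=\eu(\V_\alpha)=1-q_\alpha e^\alpha,\qquad t_i=q_{\alpha_i}.
\]
With these values, \eqref{relations} is the presentation of the two-parameter affine Hecke algebra used in \cite[Appendix A]{LXY26}. Define all the other objects as above.

\begin{thm}[{cf. \cite[Theorem A.2]{LXY26}}]\label{main2}
In this setting, \eqref{theta} and \eqref{phi} are isomorphisms, and convolution gives an isomorphism of $\A$-algebras $\KG(\ZZ_\ff)\simeq\Sch_\ff$.
\end{thm}
\begin{proof}
The proofs in Sections~\ref{sec:pre} and \ref{sec:con} use only the following properties of the data.
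\begin{itemize}
\item The spaces $\V_\alpha$ are distinct nonzero weight spaces permuted by $W$, and $\V_I^+$ is $\breve P_I$-stable. The latter holds because $\V^+_I$ is the positive part of $\V$ for a dominant cocharacter that defines $P_I$.
\item The algebra $\HH$ has the presentation \eqref{relations} and the Bernstein basis, and $\rho_I\in Q$. The latter holds because $G$ is simply connected.
\item The stabilizers $P^w_{IJ}$ are smooth and connected, and (K1)--(K5) hold. This is true in every characteristic.
\end{itemize}
So those proofs apply without change.
\end{proof}

%-----------------------------------------------------
\section{Algebraic equivariant K-theory}\label{app:B}
%-----------------------------------------------------
We write $K^H(X)$ for the Grothendieck group of $H$-equivariant coherent sheaves on $X$. If $X$ is smooth and $p\in X$ is fixed by $\breve T$, then $c|_p\in\R$ denotes the derived fiber of a class $c$ at $p$. It depends only on the restriction of $c$ to a $\breve T$-stable open neighborhood of $p$.

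The facts below can be found in \cite[Chapter 5 and \S6.1]{CG97}. For an arbitrary algebraically closed ground field, see \cite{Th87,Th92}.

\subsection{Basic properties}
\begin{itemize}
\item[(K1)] \emph{Restriction to an open set.} For a closed $H$-subvariety $X'\subseteq X$, the sequence
\[
K^H(X')\to K^H(X)\to K^H(X\setminus X')\to0
\]
is exact.
\item[(K2)] \emph{Homogeneous bundles.} Let $P\subseteq G$ be a closed connected subgroup containing $T$, with Weyl group $W_P$, and let $M$ be a $\breve P$-module. Pullback and the fiber at the base point give isomorphisms
\[
\KG(G\times^PM)\simeq\KG(G/P)\simeq R(\breve P)\simeq\R^{W_P}.
\]
These are the Thom isomorphism, induction, and highest weight theory for the reductive quotient of $\breve P$.
\item[(K3)] \emph{Self-intersection.} If $i:Y\to X$ is a closed embedding of smooth $\breve T$-varieties and $p\in Y$ is a fixed point, then $(i_*c)|_p=c|_p\cdot\eu(\Tan_pX/\Tan_pY)$.
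\item[(K4)] \emph{Lefschetz formula.} Let $X$ be a smooth projective $\breve T$-variety with finitely many fixed points, and let $S$ be a smooth $\breve T$-variety with a fixed point $o$. For $b\in K^{\breve T}(S\times X)$, base change and the Lefschetz formula on $X$ give
\[
(\mathrm{pr}_{1*}b)|_o=\sum_{p\in X^{\breve T}}\frac{b|_{(o,p)}}{\eu(\Tan_pX)}\quad\text{in }\LL .
\]
\end{itemize}

\subsection{Convolution product}
\begin{itemize}
\item[(K5)] Let $M_1,M_2,M_3$ be smooth $\breve G$-varieties, each proper over $\V$. The formula
\[
c*c'=p_{13*}(p_{12}^*c\otimes p_{23}^*c'),
\]
with the derived tensor product taken on $M_1\times M_2\times M_3$, defines an $R(\breve G)$-bilinear and associative product
\[
\KG(M_1\times_\V M_2)\times\KG(M_2\times_\V M_3)\to\KG(M_1\times_\V M_3).
\]
Similarly, $c*f=p_{1*}(c\otimes p_2^*f)$ defines an $R(\breve G)$-linear map $\KG(M_2)\to\KG(M_1)$, and $(c*c')*f=c*(c'*f)$ for $f\in\KG(M_3)$.
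\end{itemize}

\end{document}
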